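\documentclass[a4paper,10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\CLKID}{\ensuremath{\mathtt{CLKID}^{\omega}}}
\newcommand{\LKIDOm}{\ensuremath{\mathtt{LKID}^{\omega}}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Nat}{\mathrm{N}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\Sol}{\mathrm{Sol}}
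\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\Src}{\mathrm{Src}}
\newcommand{\Snk}{\mathrm{Snk}}

\title{The cuts needed in cyclic proofs for first-order logic\\ with inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cyclic proofs replace induction rules by cycles in the proof figure. The cut rule cannot be eliminated from the cyclic proof system for first-order logic with inductive definitions. This paper determines how complex the cuts must be and in which languages they are needed. If the inductive definitions close after a bounded number of stages, instances of finitely many existential cut formulas suffice. For all other inductive definitions, when sequents may use further non-inductive symbols, each additional quantifier alternation in cuts proves more sequents, and no computable function bounds the number of alternations needed. For one fixed set of definitions, no computable bound exists even for atomic sequents. We also list all languages in which cut-elimination holds for every set of definitions.
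\end{abstract}

\section{Introduction}

A cyclic proof is a finite derivation in which a leaf may be linked back to an inner node with the same sequent. The system \CLKID\ of Brotherston and Simpson \cite{Bro,BS} uses such proofs for first-order logic with inductive definitions. It has no induction rule, so the cut is the only rule for which a proof search must guess a formula of arbitrary logical form.

Oda, Brotherston and Tatsuta \cite{OBT} proved Brotherston's conjecture that this rule cannot be eliminated. Their counterexample is $\Add_2(x,y,z)\vdash\Add_1(x,y,z)$, for two definitions of addition. Oda and Kimura \cite{OK} found a counterexample with two unary predicates, two constants and a unary function symbol. In the other direction, cut-elimination holds in the propositional fragment \cite{KNS,HNT}. Hori, Nakazawa and Tatsuta \cite{HNT} conjectured that cut-free cyclic proofs are as strong as cut-free infinitary proofs when the predicates are unary and there are no function symbols. Two general questions are raised in both \cite{OBT} and \cite{OK}. Can the cut formulas be restricted without losing provability? Which restrictions on the language restore cut-elimination?

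This paper answers both questions. We measure a cut formula by its \emph{depth}, the number of alternating blocks of quantifiers. For the first question we prove a dichotomy that covers every inductive definition set (Theorem~\ref{thm:main}). If the definitions close after a bounded number of stages, cuts of depth $1$ suffice, and in general depth $0$ does not. Otherwise, cuts of depth $n+1$ prove more than cuts of depth $n$ for every $n$, and the depth needed has no computable bound. Here sequents may use symbols that do not occur in the definitions. The absence of a computable bound persists for sequents of the same kind as in \cite{OBT}, with one atom on each side, no ordinary predicates, and only the function symbols $0$ and $s$ (Theorem~\ref{thm:atomic}).

For the second question we classify all languages (Theorem~\ref{thm:lang}). Cut-elimination holds in exactly three families of languages. One of them contains the languages considered in \cite{HNT}, so their conjecture is correct. Without function symbols, one binary inductive predicate already gives a counterexample. We also show that the hierarchy of depths is strict for the two addition predicates of \cite{OBT}, with no further symbols.

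The closest earlier results on restricted cuts concern other systems. Saotome, Nakazawa and Kimura \cite{SNK} showed that, in separation logic, cuts cannot be restricted to formulas met in a cut-free search. For cyclic arithmetic, Das \cite{Das} showed that proofs made of $\Sigma_n$ formulas give the same $\Pi_{n+1}$ theorems as $\IS{n+1}$, which yields a strict hierarchy there. Hetzl and Wong \cite{HW} explain how G\"odel's second theorem forces complex induction formulas. Our proof that there is no computable bound adapts this use of G\"odel's theorem, together with the arithmetized soundness proofs of \cite{Sim,BT,Das}. Our proof of the strict hierarchy uses no arithmetic, and therefore applies to very small languages. Its axioms are patterned on the game induction principles of Skelley and Thapen \cite{ST}. Its trees are of the kind used to separate quantifier prefixes \cite{CH}, and we compare them by a sandwich argument in the style of Keisler \cite{Kei}.

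Section~\ref{sec:lang} fixes the language. Section~\ref{sec:sys} recalls \CLKID. Section~\ref{sec:cuts} determines the cuts needed for an inductive definition set. Section~\ref{sec:class} classifies the languages.

\section{Language}\label{sec:lang}

We work in a countable first-order language with equality, as in \cite{BS,OBT}. Each predicate symbol is \emph{ordinary} or \emph{inductive}, and only finitely many are inductive. Constants count as function symbols. Formulas are identified up to renaming of bound variables. A \emph{sequent} $\Gamma\vdash\Delta$ consists of two finite sets of formulas, the antecedent $\Gamma$ and the consequent $\Delta$.

\begin{definition}[Inductive definition set]
A \emph{production} has the form $H\Rightarrow P\vv t$. Its \emph{conclusion} $P\vv t$ is an inductive atom. Its \emph{assumptions} $H$ form a finite list of ordinary and inductive atoms, which we also read as a conjunction. An \emph{inductive definition set} $\Phi$ is a finite set of productions.
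\end{definition}

The \emph{stages} of $P$ are existential formulas $P^k(\vv x)$ without inductive predicates. The formula $P^0(\vv x)$ is false. The formula $P^{k+1}(\vv x)$ is the disjunction, over the productions $H\Rightarrow P\vv t$ with variables $\vv y$, of $\exists\vv y\,(\vv x=\vv t\land H^k)$, where $H^k$ replaces each inductive predicate in $H$ by its stage $k$. In a \emph{standard model}, each $P$ is the union of its stages. The \emph{rank} of a true atom $P\vv a$ is the least $k$ such that $P^k(\vv a)$ holds. Validity and entailment refer to standard models unless we say otherwise.

\begin{definition}[Boundedness]
$\Phi$ is \emph{bounded} if there is $K$ such that every true inductive atom of every standard model has rank at most $K$.
\end{definition}

This is the usual notion for Datalog programs \cite{GMSV}.

\begin{lem}\label{lem:model}
If $\Phi$ is unbounded, it has a standard model with domain $\nat$ in which the ranks are unbounded, and in which the symbols of $\Phi$ and the rank functions are arithmetically definable.
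\end{lem}

\begin{proof}
Let $\varepsilon_k$ be $\bigvee_P\exists\vv x\,(P^{k+1}(\vv x)\land\lnot P^k(\vv x))$. Each $\varepsilon_k$ is satisfiable and implies the earlier ones. So $\{\varepsilon_k\mid k\in\nat\}$ is a consistent computable theory without finite models. By the Hilbert--Bernays completeness theorem (see \cite{Kaye}), such a theory has a model on $\nat$ whose satisfaction relation is arithmetical. Interpret each $P$ as the union of its stages.
\end{proof}

\begin{definition}[Depth]
The \emph{depth} of a formula is the greatest number of blocks of like quantifiers on a branch of the syntax tree of its negation normal form.
\end{definition}

Depth is unchanged when terms are replaced, and does not increase on passing to a subformula. A formula of depth at most $n$ is logically equivalent to a Boolean combination of prenex $\Sigma_n$ formulas.

\section{Cyclic proof system \CLKID}\label{sec:sys}

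In this section we recall the system of \cite{BS,OBT} and prove some basic lemmas.

\subsection{Inference rules}

The system has the usual rules of LK for the connectives and quantifiers, weakening (Weak), the axioms $\Gamma\vdash\Delta$ with $\Gamma\cap\Delta\neq\emptyset$, the axioms $\Gamma\vdash t=t,\Delta$, and the rules
\[
\frac{\Gamma\vdash\varphi,\Delta\quad\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\Delta}\,(\mathrm{Cut})
\qquad
\frac{\Gamma\vdash\Delta}{\Gamma[\theta]\vdash\Delta[\theta]}\,(\mathrm{Subst})
\]
\[
\frac{\Gamma[x:=u,y:=t]\vdash\Delta[x:=u,y:=t]}{\Gamma[x:=t,y:=u],\ t=u\vdash\Delta[x:=t,y:=u]}\,({=}\,\mathrm{L}).
\]
For each substitution instance $H\Rightarrow P\vv t$ of a production, the rule ($P$\,R) infers $\Gamma\vdash P\vv t,\Delta$ from the sequents $\Gamma\vdash A,\Delta$ with $A\in H$. The rule (Case) infers $\Gamma,P\vv u\vdash\Delta$ from the sequents $\Gamma,\vv u=\vv t,H\vdash\Delta$, one for each production $H\Rightarrow P\vv t$, written with fresh variables. The inductive atoms of $H$ are the \emph{case-descendants} of $P\vv u$. Since sequents consist of sets, any rule may keep its principal formula in the premises.

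\subsection{Cyclic proofs}

A \emph{trace step} leads from an inductive atom in the antecedent of a conclusion to one in the antecedent of a premise. In (Subst) it leads from $A[\theta]$ to $A$. In (${=}$\,L) it leads from $A[x:=t,y:=u]$ to $A[x:=u,y:=t]$. In the other rules it leads from an atom to itself. In (Case) there are also \emph{progressing} steps, from the principal formula to its case-descendants. A \emph{trace} is a sequence of consecutive trace steps along a path.

\begin{definition}[Proof]
A \emph{pre-proof} is a finite tree of rule instances in which each leaf that is not an axiom is linked by a \emph{back edge} to an inner node with the same sequent. We identify the two nodes and regard the pre-proof as a finite graph. It is a \emph{proof} if it satisfies the \emph{global trace condition}: every infinite path has a tail followed by a trace with infinitely many progressing steps. A \emph{derivation} is defined in the same way, but may also have open leaves. An \emph{$n$-proof} is a proof whose cut formulas have depth at most $n$.
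\end{definition}

The infinitary system \LKIDOm\ allows arbitrary infinite trees with the same condition. Both systems are sound for standard models \cite{BS}.

A \emph{labelling} of a path gives an ordinal to each occurrence of an inductive atom in an antecedent, so that labels do not increase along trace steps and decrease along progressing steps.

\begin{lem}\label{lem:label}
An infinite path violates the global trace condition if and only if it has a labelling.
\end{lem}

\begin{proof}
A labelling excludes infinitely progressing traces. Conversely, write $A\succ A'$ if some trace with a progressing step leads from the occurrence $A$ to the occurrence $A'$. If the condition is violated, $\succ$ is well-founded, and its ordinal height function is a labelling.
\end{proof}

\begin{lem}\label{lem:local}
If an assignment in a standard model falsifies the conclusion of a rule, then some assignment falsifies some premise in such a way that the ranks form a labelling of this step.
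\end{lem}

\begin{proof}
For (Case), choose an instance of a production that yields the principal formula from true assumptions of smaller rank. For ($P$\,R), use closure under the productions. For (Subst), compose the assignment with the substitution. The other rules are treated as in first-order logic.
\end{proof}

\subsection{Induction and proof search}

The next two lemmas adapt constructions of Brotherston and Simpson \cite{BS}.

\begin{lem}[Induction]\label{lem:ind}
Let $\Gamma$ be a finite set of formulas, and let a formula $F_P(\vv x)$ be given for each inductive $P$. Suppose that
$\Gamma,H,F_{P_1}(\vv t_1),\dots,F_{P_m}(\vv t_m)\vdash F_P(\vv t)$
is provable for every production $H\Rightarrow P\vv t$, written with fresh variables, where $P_1\vv t_1,\dots,P_m\vv t_m$ are its inductive assumptions. Then each $\Gamma,P\vv x\vdash F_P(\vv x)$, with $\vv x$ fresh, is provable. The only additional cuts are on instances of the $F_P$.
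\end{lem}

\begin{proof}
Apply (Case) and (${=}$\,L) to reach $\Gamma,H\vdash F_P(\vv t)$, and cut on each $F_{P_j}(\vv t_j)$. The last premise is given. The other premises follow by (Weak) and (Subst) from the sequents $\Gamma,P_j\vv x\vdash F_{P_j}(\vv x)$. Doing this for all $P$ gives a finite graph. On an infinite path that does not enter one of the given proofs, the displayed atoms form an infinitely progressing trace.
\end{proof}

For a set $\Theta$ of formulas, let $\Theta^\circ$ be the set of its members without inductive predicates.

\begin{lem}[Search]\label{lem:search}
Let $\mathcal F$ be a set of formulas. Suppose that for every sequent $\Gamma\vdash\Delta$ and every inductive atom $A\in\Gamma$, there is a derivation of $\Gamma\vdash\Delta$ with cut formulas in $\mathcal F$ whose open leaves have the form $\Gamma,\Theta\vdash\Delta$, where $\Theta^\circ$ entails $A$. Then every valid sequent has a proof with cut formulas in $\mathcal F$.
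\end{lem}

\begin{proof}
Build a search tree that never discards a formula and closes a branch at an axiom. Schedule the following steps fairly: the logical rules, with all terms as instances; the rules ($P$\,R); the replacement of one side of an equation of the antecedent by the other side in any atom; and the given derivation for each inductive atom of the antecedent. If the search ends, the result is a proof, since each infinite path eventually stays in one of the inserted derivations.

Otherwise there is an infinite branch, with limit $\Gamma_\omega\vdash\Delta_\omega$. Take the terms modulo the congruence generated by the equations in $\Gamma_\omega$. The atoms of $\Gamma_\omega$ and those of $\Delta_\omega$ are closed under this congruence, and no axiom occurs on the branch. Make an ordinary atom true if and only if it is in $\Gamma_\omega$, and take the resulting standard model. By induction on formulas, the members of $\Gamma_\omega^\circ$ are true and those of $\Delta_\omega^\circ$ are false. Hence the inductive atoms in $\Gamma_\omega$ are true. A true inductive atom of least rank in $\Delta_\omega$ would, by ($P$\,R), close the branch or put a true ordinary atom or a true atom of smaller rank in $\Delta_\omega$. So the inductive atoms in $\Delta_\omega$ are false. A second induction on formulas shows that the root is not valid.
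\end{proof}

Reading all predicates as ordinary, the same argument gives a finite cut-free proof of every sequent that is valid in first-order logic.

\section{The cuts needed for an inductive definition set}\label{sec:cuts}

The following two theorems are our main results.

\begin{theorem}\label{thm:main}
Let the language have infinitely many function symbols and ordinary predicate symbols of each arity, and let $\Phi$ be an inductive definition set.
\begin{enumerate}
\item If $\Phi$ is bounded, there are finitely many formulas of depth at most $1$ such that every valid sequent has a proof whose cut formulas are instances of them. In general, $0$-proofs do not suffice for bounded sets.
\item If $\Phi$ is unbounded, then for every $n\ge0$ some sequent has an $(n+1)$-proof but no $n$-proof.
\item If $\Phi$ is unbounded, there are sequents $S_0,S_1,\dots$, differing only in one numeral, such that for every total computable $g\colon\nat\to\nat$, some $S_e$ is provable but has no $g(e)$-proof.
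\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:atomic}
There is an inductive definition set over $0$ and $s$, without ordinary predicates, with a unary predicate $\Sol$ and a nullary predicate $\Loop$ that have the following property. For every total computable $g\colon\nat\to\nat$, some sequent $\Sol(s^e0)\vdash\Loop$ is provable but has no $g(e)$-proof.
\end{theorem}

In particular, for these definitions no algorithm can compute from each sequent a finite set of formulas whose instances, even closed under the connectives, suffice as cut formulas.

\subsection{The outline of the proof}

For bounded $\Phi$, we replace each inductive atom by its last stage.

For Theorem~\ref{thm:main}(2), the sequent says that a certain property, which is preserved by the productions, holds of every true atom. We consider models in which the property holds exactly up to some threshold level. Preservation then fails only at the threshold. Formulas of depth $n$ cannot detect a change of the threshold, and a sequent of a finite proof can refer to only boundedly many levels. We keep the threshold away from these levels and obtain an infinite path labelled by ranks.

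For the computable bounds, we show that $n$-proofs are sound in a fragment of arithmetic that depends only on $n$, whereas unrestricted proofs interpret all of Peano arithmetic.

\subsection{Bounded definitions}

\begin{lem}\label{lem:bounded}
In any language, if $\Phi$ is bounded by $K$, every valid sequent has a proof whose cut formulas are instances of the formulas $P^K$.
\end{lem}

\begin{proof}
Since $P^{K+1}$ implies $P^K$ in first-order logic, the sequents required by Lemma~\ref{lem:ind} for $F_P=P^K$ have cut-free proofs. This proves $P\vv x\vdash P^K(\vv x)$. A cut on $P^K(\vv t)$ now gives the derivation that Lemma~\ref{lem:search} requires for $P\vv t$.
\end{proof}

Here and in Section~\ref{sec:binary} we use the fact that
\begin{equation}\label{eq:binary}
\text{$2^m-1$ is not a sum of fewer than $m$ powers of two.}
\end{equation}

\begin{prop}\label{prop:one}
Let $G$, $\Src$, $\Snk$ be ordinary, and let $P$ have the productions
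\begin{align*}
G(x,y),\Snk(x,u)&\Rightarrow P(x,y), & G(x,y),\Src(z,u),\Snk(z,v)&\Rightarrow P(x,y),\\
G(x,y),\Src(y,u)&\Rightarrow P(x,y), & G(x,y),P(x,z),P(z,y)&\Rightarrow P(x,y).
\end{align*}
This set is bounded, and the following sequent is valid but has no $0$-proof:
\[
\Src(x,x),\ \Snk(y,y),\ P(x,y)\vdash\exists z\exists u\exists v\,(\Src(z,u)\land\Snk(z,v)).
\]
\end{prop}

\begin{proof}
Call $c$ a \emph{source} if $\exists u\,\Src(c,u)$, and a \emph{sink} if $\exists u\,\Snk(c,u)$. The stage $P^1(x,y)$ says that $G(x,y)$ holds and that $x$ is a sink, or $y$ is a source, or some element is both. It is closed under the productions. This gives boundedness and validity.

Assume there is a $0$-proof, and let $m$ exceed the number of free variables of each of its sequents. We construct an infinite path, with a growing structure and assignments that falsify its sequents. We interpret $P$ as $G$, so the structure need not be standard. All function symbols take a fixed value $*$ that lies in no relation. An element is \emph{live} if it is the value of a free variable of the current sequent. We maintain three conditions:
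\begin{itemize}
\item $G$ is an acyclic graph whose edges have fixed weights, which are powers of two;
\item no element is both a source and a sink;
\item every directed path of live elements from a source to a sink has weight $2^m$.
\end{itemize}
We start with one edge $(a,b)$ of weight $2^m$, and with $\Src(a,a)$ and $\Snk(b,b)$.

At every rule except (Case), we pass to a false premise, giving the value $*$ to any new variable. At (Subst) we compose the assignment with the substitution, and at ($P$\,R) we take the premise for $G$. No element other than $*$ becomes live.

At (Case), let the principal formula denote an edge $(c,d)$ of weight $2^k$. If $k>0$, add a new element $c'$ and edges $(c,c')$, $(c',d)$ of weight $2^{k-1}$, and take the premise for the recursive production. Let $k=0$. If no live path, possibly of length $0$, leads from a source to $c$, add $\Snk(c,u)$ for a new element $u$. Otherwise, by the third condition and \eqref{eq:binary}, no live path leads from $d$ to a sink, and we add $\Src(d,u)$ for a new element $u$. In either case take the corresponding premise.

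The three conditions are preserved. Quantifier-free formulas keep their values, since each added tuple contains a new element. The other formulas are partial instances of the original consequent. They occur only in consequents, and are false by the second condition. So the path meets no axiom. The weights label it, contrary to Lemma~\ref{lem:label}.
\end{proof}

\subsection{Frames}

A \emph{forest} $F$ is a sequence of disjoint countable rooted trees, with roots $1,2,3,\dots$. Let $F^-$ be its set of nodes other than the roots. We write $F\subseteq F'$ if $F'$ arises from $F$ by attaching new subtrees.

\begin{definition}[Frame]
A \emph{frame} for $\Phi$ consists of a set $B$, a standard model $\fA(F)$ on the disjoint union $B\cup F^-$ for each forest $F$, a \emph{level} $\ell(A)\in\nat$ for each true inductive atom $A$ of $\fA(F)$, and quantifier-free formulas $E(z,y)$ and $C_P(\vv x,y)$. These formulas may contain one more variable $o$, which has a fixed value in $B$. We require the following.
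\begin{itemize}
\item[(F1)] If $F\subseteq F'$, then $\fA(F)$ is a substructure of $\fA(F')$, inductive predicates included, and its true atoms keep their ranks and levels. An isomorphism of forests that fixes the roots, extended by the identity on $B$, is an isomorphism of the models.
\item[(F2)] For $y\in F^-$, $E(z,y)$ holds if and only if $z$ is a child of $y$. For a true atom $P\vv a$, $C_P(\vv a,y)$ holds if and only if $\ell(P\vv a)\ge1$ and $y$ is a child of the root $\ell(P\vv a)$.
\item[(F3)] If an instance of a production has true assumptions and a conclusion of level $p\ge2$, then some inductive assumption has level at least $p-1$.
\item[(F4)] The levels of true atoms with arguments in $B$ are unbounded.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:generic}
Let $\Phi$ be unbounded. Suppose there are distinct ordinary predicate symbols $E$ and $C_P$, of the arities above, that do not occur in $\Phi$. Then $\Phi$ has a frame.
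\end{lem}

\begin{proof}
Take a standard model $\fB$ with unbounded ranks. Let $B$ be its domain and fix $b\in B$. Let $r$ fix $B$ and send $F^-$ to $b$. In $\fA(F)$, interpret each function symbol $f$ by $f^{\fB}(r\vv a)$, and each ordinary $Q$ other than $E$ and the $C_P$ by $Q^{\fB}(r\vv a)$. This determines the inductive predicates. Let the level be the rank. Let $E$ and $C_P$ hold exactly for the tuples specified in (F2).

For $F\subseteq F'$, the inclusion and the map sending the added nodes to $b$ are both homomorphisms for the non-inductive symbols of $\Phi$. Homomorphisms preserve each stage, so atoms over $\fA(F)$ have the same truth values and ranks in $\fA(F')$. The same holds for $\fB$ and $\fA(F)$. This gives (F1) and (F4). Ranks satisfy (F3) by definition.
\end{proof}

Let the tree $U_0$ be a single node, and let $V_0$ be a node with one leaf as its child. The top node of $U_{k+1}$ has countably infinitely many immediate subtrees, all copies of $V_k$. The tree $V_{k+1}$ is $U_{k+1}$ with one more immediate subtree, a copy of $U_k$. To \emph{enlarge} a copy of $U_k$ is to attach the subtree that turns it into $V_k$. A subtree always contains all descendants of its top node.

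\begin{lem}\label{lem:sandwich}
Fix a frame. If $F'$ arises from $F$ by enlarging some disjoint subtrees isomorphic to $U_k$, then $\fA(F)$ and $\fA(F')$ agree on all formulas of depth at most $k$ with parameters in $\fA(F)$.
\end{lem}

\begin{proof}
For $k=0$ use (F1). For $k+1$, obtain $F''$ from $F'$ by enlarging the copies of $U_k$ that have just been attached. Each original copy of $U_{k+1}$ has then received one more copy of $V_k$, in addition to infinitely many. Hence for any finite set of parameters there is an isomorphism $\fA(F)\to\fA(F'')$ that fixes them. So these two models agree on all formulas with parameters in $\fA(F)$.

By the induction hypothesis, $\fA(F')$ and $\fA(F'')$ agree on $\Pi_k$ formulas, and therefore so do $\fA(F)$ and $\fA(F')$. Truth of a $\Sigma_{k+1}$ formula now passes from $\fA(F)$ to $\fA(F')$, from there to $\fA(F'')$, and back to $\fA(F)$.
\end{proof}

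\subsection{Sequents that need cuts of depth $n+1$}

Fix a frame and $n\ge0$. Define
\begin{gather*}
\eta_0(y,z):=E(z,y),\qquad \eta_{k+1}(y,z):=E(z,y)\land\lnot\exists z'\,\eta_k(z,z'),\\
\chi_P(\vv x,y,z):=C_P(\vv x,y)\to\eta_n(y,z).
\end{gather*}
Then $\chi_P$ has depth $n$ and $\exists z\,\chi_P$ has depth $n+1$. By induction on $k$, the formula $\exists z\,\eta_k(y,z)$ holds at a node $y\in F^-$ whose subtree is $V_k$, and fails at one whose subtree is $U_k$.

Consider a production $H\Rightarrow P\vv t$ with variables $\vv x$ and inductive assumptions $P_1\vv t_1,\dots,P_m\vv t_m$. Its \emph{preservation formula} is
\[
\forall\vv x\,\forall y\,\exists y_1\cdots\exists y_m\,\forall z_1\cdots\forall z_m\,\exists z\,
\Bigl(H\land\bigwedge_{j}\chi_{P_j}(\vv t_j,y_j,z_j)\to\chi_P(\vv t,y,z)\Bigr).
\]
Let $\Ax$ be the set of preservation formulas, and let $S_P$ be the sequent $\Ax,P\vv x\vdash\exists z\,\chi_P(\vv x,y,z)$.

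\begin{lem}\label{lem:upper}
Each $S_P$ has an $(n+1)$-proof.
\end{lem}

\begin{proof}
Apply (Case) and (${=}$\,L) to reach $\Ax,H\vdash\exists z\,\chi_P(\vv t,y,z)$. Keeping $\Ax$, instantiate the quantifiers $\forall\vv x\forall y$ of the corresponding preservation formula, and introduce eigenvariables $y_1,\dots,y_m$. Cut on each $\exists z\,\chi_{P_j}(\vv t_j,y_j,z)$. The last premise is valid in first-order logic. The others follow from the $S_{P_j}$ by (Subst) and (Weak). The global trace condition holds as in Lemma~\ref{lem:ind}.
\end{proof}

A forest has \emph{threshold} $i$ if its trees with roots $m\le i$ are copies of $U_{n+1}$ and the others are copies of $V_{n+1}$. For $m>i$, let $b_m$ be the unique child of $m$ whose subtree is $U_n$. For a true atom $P\vv a$, call the pair $(P\vv a,y)$ \emph{bad} if $\exists z\,\chi_P(\vv a,y,z)$ is false. By (F2), this means that $\ell(P\vv a)>i$ and $y=b_{\ell(P\vv a)}$.

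We can \emph{move} the threshold from $i$ to any $i'$ by extending the forest. If $i'<i$, enlarge the trees with roots $i'<m\le i$. If $i'>i$, enlarge the subtrees at $b_m$ for $i<m\le i'$. By Lemma~\ref{lem:sandwich}, a move preserves formulas of depth at most $n$. No pair made of old elements becomes bad, and a bad pair stays bad if its level exceeds $i'$.

A \emph{remainder} arises from a preservation formula by deleting an initial part of the displayed prefix and giving values to its variables. The deleted part may be empty, but may not contain $\exists z$. Thus a remainder has depth greater than $n$. A remainder is \emph{critical} if $\vv x$ and $y$ have values, $H$ is true, and $(P\vv t,y)$ is bad. Its \emph{level} is then $p=\ell(P\vv t)$, and $p>i$. A remainder is \emph{safe} if it is not critical, or if
\begin{itemize}
\item $p\ne i+1$, and
\item $(P_j\vv t_j,y_j)$ is bad whenever $y_j$ has a value and $\ell(P_j\vv t_j)\ge p-1$.
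\end{itemize}

\begin{lem}\label{lem:safe}
A safe remainder in which only $\exists z$ is left of the prefix is true.
\end{lem}

\begin{proof}
If it is not critical, then $H$ is false or $\exists z\,\chi_P(\vv t,y,z)$ is true. If it is critical, then $p\ge i+2\ge2$. By (F3) and safety, some $(P_j\vv t_j,y_j)$ is bad, so $\chi_{P_j}(\vv t_j,y_j,z_j)$ is false.
\end{proof}

\begin{prop}\label{prop:frame}
If $\Phi$ has a frame, then for every $n$ some sequent has an $(n+1)$-proof but no $n$-proof.
\end{prop}

\begin{proof}
By (F4), choose $P$ whose true atoms over $B$ have unbounded levels. In view of Lemma~\ref{lem:upper}, it suffices to show that $S_P$ has no $n$-proof. Assume it has one, and let $W$ bound the number of formulas in its antecedents. Choose a true atom $P\vv a$ over $B$ of level $L>W$.

We construct an infinite path, together with assignments and an increasing sequence of forests with thresholds below $L$. At the root the threshold is $0$, and $\vv x$ and $y$ have the values $\vv a$ and $b_L$. The sentence $\gamma:=\exists z\,\chi_P(\vv a,b_L,z)$ is false at the root and stays false under all our moves.

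Call two sentences with parameters \emph{similar} if they become identical when each maximal closed term is replaced by its value. Similar sentences have the same depth and truth value. We maintain the following conditions under the current assignment.
\begin{itemize}
\item[(a)] Each formula of the antecedent is true and of depth at most $n$, or is similar to a safe remainder. In the second case we record one such remainder for it.
\item[(b)] Each formula of the consequent is false and of depth at most $n$, or is similar to $\gamma$.
\end{itemize}
They hold at the root. They also exclude axioms. Indeed, a remainder similar to $\gamma$ has only $\exists z$ left of its prefix, so by Lemma~\ref{lem:safe} it cannot be safe. We now consider the rule at the current node.

Case 1. The rule is (Weak), (Subst) or (${=}$\,L). For (Subst), compose the assignment with the substitution. For (${=}$\,L), the principal equation is true by (a). In all three cases each formula of the premise is similar to one on the same side of the conclusion, and inherits its record.

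Case 2. The rule is (Cut), or another rule whose principal formula has depth at most $n$. Choose the premise and the values of new variables as in Lemma~\ref{lem:local}. The new formulas have depth at most $n$ and the required truth values.

Case 3. The principal formula is similar to $\gamma$ and lies in the consequent. The rule is ($\exists$\,R), and the new formula is false and has depth $n$.

Case 4. The rule removes $\forall z_j$, or a quantifier of $\forall\vv x$, from a remainder. The new remainder is safe.

Case 5. The rule removes $\exists y_j$ from a remainder. If the remainder is critical and $m:=\ell(P_j\vv t_j)\ge p-1$, then $m>i$ by safety, and we give the eigenvariable the value $b_m$. Otherwise we give it any value. The new remainder is safe.

Case 6. The rule removes $\exists z$ from a remainder. Choose a witness by Lemma~\ref{lem:safe}. The new formula is true and has depth $n$.

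Case 7. The rule removes $\forall y$ from a remainder. Record the new remainder. At most $W$ remainders are recorded for the premise. Since $L>W$, there is $i'<L$ such that $i'+1$ is not the level of a critical one among them. Move the threshold to $i'$. A recorded remainder that is critical after the move was critical before it. Its level $p$ satisfies $p>i'$ and $p\neq i'+1$, so $p-1>i'$. Hence its bad pairs of level at least $p-1$ stay bad. In the new remainder no $y_j$ has a value yet. So all recorded remainders are safe after the move.

By (F1), moves do not change ranks. The ranks therefore label the path, contrary to Lemma~\ref{lem:label}.
\end{proof}

\subsection{Soundness in fragments of arithmetic}

We use the theories $\PA^-$, $\IS{k}$ and $\PA$, and the following facts \cite{HP,Kaye}. Here $k\ge1$, and $U$ is any arithmetical sentence.
\begin{itemize}
\item $\PA+U$ proves $\Con(\IS{k}+U)$. If $\IS{k}+U$ is consistent, it does not prove this sentence.
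\item There are polynomials $p,q$ over $\nat$ such that, for $\pi(x):=\forall\vv y\,(p(x,\vv y)\ne q(x,\vv y))$, the theory $\IS1$ proves $\sigma\leftrightarrow\pi(\ulcorner\sigma\urcorner)$ for every $\Pi_1$ sentence $\sigma$. This combines the truth definition for $\Pi_1$ sentences with the provability of Matiyasevich's theorem in $\IS1$ \cite{GD}.
\end{itemize}

\begin{lem}\label{lem:diag}
If $U$ is true and $h\colon\nat\to\nat_{>0}$ is total computable, there is $e$ such that $\pi(e)$ is provable in $\PA+U$ but not in $\IS{h(e)}+U$.
\end{lem}

\begin{proof}
Represent $h$ by a $\Sigma_1$ formula. The diagonal lemma gives a $\Pi_1$ sentence $\sigma$ that is equivalent in $\IS1$ to $\forall k\,(h(\ulcorner\sigma\urcorner)=k\to\Con(\IS{k}+U))$. For $e=\ulcorner\sigma\urcorner$, the sentence $\pi(e)$ is equivalent in $\IS1$ to $\Con(\IS{h(e)}+U)$.
\end{proof}

A \emph{reading} of $\Phi$ gives arithmetical formulas that define finitely many predicate symbols and graphs of function symbols, including those of $\Phi$. It also gives a formula for the graph of a function $\rk$ on the atoms of each inductive predicate. All other predicates are read as empty and all other functions as $0$. Let $U_0$ be the sentence saying that
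\begin{itemize}
\item the graphs define total functions;
\item the predicates are closed under the productions;
\item every true inductive atom is the conclusion of an instance of a production whose assumptions are true and whose inductive assumptions have smaller $\rk$.
\end{itemize}

\begin{lem}\label{lem:arith}
For each reading there is $c\ge1$ with the following property. If a sequent with formulas of depth at most $n$ has an $n$-proof, then its translation is provable in $\IS{n+c}+U_0$.
\end{lem}

\begin{proof}
Every formula in the proof has depth at most $n$. Since the graphs define total functions, the translations of all atoms are $\Delta_d$ for a fixed $d$, whatever terms they contain. So each formula in the proof translates to a Boolean combination of $\Sigma_{n+d}$ formulas. Below we use induction and collection in a fixed number of ways, for formulas built from Boolean combinations of these by a fixed number of further quantifiers. We take $c$ large enough for these uses. It does not depend on $n$ or on the proof.

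Suppose the sequent is false in a model $M$ of $\IS{n+c}+U_0$. A \emph{state} is a node of the proof together with a coded assignment that falsifies its sequent. By $U_0$, the proof of Lemma~\ref{lem:local} works in $M$ with $\rk$ in place of rank. Iterating the choice of the least next state gives a definable sequence of states indexed by $M$. Let $\sigma_i$ be its $i$th node, and let $\rk_i(A)$ be the value of $\rk$ on an atom $A$ at time $i$.

We claim that if $i<j$ and $\sigma_i=\sigma_j$, then $\rk_j(A)<\rk_i(A)$ for some inductive atom $A$ of the antecedent. We use the method of local ranking functions \cite{CLS}. The \emph{summary} of a nonempty finite path, of standard length, is the set of triples $(A,A',\epsilon)$ such that a trace along it leads from $A$ to $A'$, with $\epsilon=1$ if the trace progresses and $\epsilon=0$ if not. There are finitely many summaries. The summary of an extended path is determined by the previous summary and the added edge. Hence induction on $j$ in $M$ shows that some path from $\sigma_i$ to $\sigma_j$ has a summary $Z$ with
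\[
\rk_j(A')+\epsilon\le\rk_i(A)\qquad\text{for all }(A,A',\epsilon)\in Z.
\]
This assertion is a finite disjunction over summaries. If $\sigma_i=\sigma_j$, apply the global trace condition to the infinite repetition of that path. It shows that $Z$, viewed as a directed graph, has a simple cycle containing an edge with $\epsilon=1$. Summing the inequalities around this cycle proves the claim.

Some node $\sigma$ is visited at an unbounded set $I_0$ of times. Let its antecedent have $k$ inductive atoms. Suppose $I_l\subseteq I_0$ is unbounded and is defined by fixing the values of $\rk$ on $l$ of these atoms. Choose $i\in I_l$. By the claim, at each later time in $I_l$, one of the other $k-l$ atoms has a smaller value than at time $i$. By collection, one such atom takes one such value unboundedly often. Fixing this value defines $I_{l+1}$, with no increase in quantifier complexity. For $l=k$ there is no other atom, which is a contradiction.
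\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) follows from Lemma~\ref{lem:bounded} and Proposition~\ref{prop:one}. (2) follows from Lemma~\ref{lem:generic} and Proposition~\ref{prop:frame}.

(3) Choose symbols for $0,1,+,\times,<$ that do not occur in $\Phi$, and read them as themselves. Read the symbols of $\Phi$ and $\rk$ by the definitions from Lemma~\ref{lem:model}. Let $U$ be the true sentence that conjoins $U_0$ with two statements. The first says that $\rk$ is unbounded on true atoms. The second says that, in an instance of a production with true assumptions, $\rk$ of the conclusion is at most $1$ plus the maximum of $\rk$ on the inductive assumptions, where the empty maximum is $0$. Let $\Gamma$ consist of the finitely many axioms of $\PA^-$, the sentence $U$, and sentences saying that each symbol of $\Phi$ agrees with its reading. Let $S_e$ be $\Gamma\vdash\pi(e)$.

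We show that every induction axiom is provable from $\Gamma$. Given a formula $I(k)$, add $I(0)$ and $\forall k\,(I(k)\to I(k+1))$ to $\Gamma$, and put
\[
F_P(\vv x):=\forall k\le\rk(P\vv x)\ I(k).
\]
By the second statement in $U$, the sequents required by Lemma~\ref{lem:ind} are valid in first-order logic. So $P\vv x$ implies $F_P(\vv x)$, and the first statement gives $\forall k\,I(k)$. Consequently, $S_e$ is provable whenever $\PA+U$ proves $\pi(e)$.

Let $d$ bound the depths of the formulas in the $S_e$, and take $c$ from Lemma~\ref{lem:arith}. Apply Lemma~\ref{lem:diag} to $h(e)=g(e)+d+c$. The resulting $S_e$ is provable. The translation of $\Gamma$ holds in $\IS1+U$. So a $g(e)$-proof of $S_e$ would make $\pi(e)$ provable in $\IS{h(e)}+U$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Take the productions
\begin{align*}
&\Rightarrow\Nat(0), & \Nat(x)&\Rightarrow\Nat(sx),\\
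&\Rightarrow\Add(0,y,y), & \Add(x,y,z)&\Rightarrow\Add(sx,y,sz),\\
&\Rightarrow\Mul(0,y,0), & \Mul(x,y,z),\Add(y,z,w)&\Rightarrow\Mul(sx,y,w),\\
&\Rightarrow\Lt(x,sx), & \Lt(x,y)&\Rightarrow\Lt(x,sy),\\
\Lt(x,x)&\Rightarrow\Loop, & \Nat(x),\Nat(y_1),\dots,\Nat(y_k),D&\Rightarrow\Sol(x).
\end{align*}
Here $D$ is a list of $\Add$ and $\Mul$ atoms that computes $p(x,\vv y)$ and $q(x,\vv y)$ step by step, using the same variable for the two results.

First we show that $\Sol(s^e0)\vdash\Loop$ is provable whenever $\PA$ proves $\pi(e)$. By Lemma~\ref{lem:ind}, we may reason in first-order logic with induction on each predicate. Assume $\lnot\Loop$, so that $\Lt$ is irreflexive. Induction on $\Nat$ gives $\Nat(x)\to x=0\lor\Lt(0,x)$. Hence $\Nat(x)$ implies $\Lt(0,sx)$, and so $sx\ne0$. Induction on $\Lt$ shows that $\Lt(x,y)$ implies both $\Lt(sx,sy)$ and $sx=y\lor\Lt(sx,y)$. Induction on $x$ then gives $x=y\lor\Lt(x,y)\lor\Lt(y,x)$ for $x,y$ in $\Nat$. It follows that $s$ is injective on $\Nat$.

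By induction, the first argument of a true $\Add$ or $\Mul$ atom lies in $\Nat$. Using (Case), the two properties of $s$, and induction on $\Nat$, we see that $\Add$ and $\Mul$ define total functions on $\Nat$ that satisfy the recursion equations. Induction on $\Nat$ is available for all formulas, so $\Nat$ interprets $\PA$. Thus $\pi(e)$ holds in $\Nat$, and (Case) refutes $\Sol(s^e0)$.

Next read $0$, $s$, $\Add$, $\Mul$ and $\Lt$ in the intended way. Read $\Nat(x)$ as true, $\Loop$ as false, and $\Sol(x)$ as $\lnot\pi(x)$. Give $\Nat(x)$, $\Add(x,y,z)$, $\Mul(x,y,z)$, $\Lt(x,y)$ and $\Loop$ the $\rk$ values $x$, $x$, $x+y+1$, $y$ and $0$. Let $\rk(\Sol(x))$ be the least number that exceeds the values on the assumptions of some instance with true assumptions, and $0$ if there is no such instance. Then $\PA$ proves $U_0$, and the translation of $\Sol(s^e0)\vdash\Loop$ is equivalent to $\pi(e)$. Take $c$ from Lemma~\ref{lem:arith}, and apply Lemma~\ref{lem:diag} to $U_0$ and $h(e)=g(e)+c$. The resulting sequent is provable and has no $g(e)$-proof.
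\end{proof}

\section{The languages with cut-elimination}\label{sec:class}

In this section the productions and the sequents are restricted to a given language. A language has \emph{type I} if one of the following holds.
\begin{itemize}
\item[(i)] All inductive predicate symbols are nullary.
\item[(ii)] All predicate symbols have arity at most $1$, and all function symbols are constants.
\item[(iii)] All inductive predicate symbols have arity at most $1$, all ordinary predicate symbols are nullary, and there is exactly one function symbol, which is unary.
\end{itemize}
It has \emph{type II} if all function symbols are constants, all ordinary predicate symbols have arity at most $1$, and some inductive predicate symbol has arity at least $2$. Every other language has \emph{type III}. Equality is present in all of them.

\begin{theorem}\label{thm:lang}
\leavevmode
\begin{enumerate}
\item In a language of type I, for every $\Phi$, every valid sequent has a cut-free proof.
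\item In a language of type II, for every $\Phi$, every valid sequent has a $1$-proof. For some $\Phi$, some provable sequent has no cut-free proof.
\item In a language of type III, there is $\Phi$ such that, for every $n$, some sequent has an $(n+1)$-proof but no $n$-proof.
\end{enumerate}
Thus cut-elimination holds for all inductive definition sets of a language if and only if the language has type I.
\end{theorem}

Since \LKIDOm\ is sound, case (ii) of (1) shows that its cut-free proofs and those of \CLKID\ prove the same sequents, as conjectured in \cite{HNT}.

\subsection{The outline of the proof}

For type I, we unfold an inductive atom until it is entailed by non-inductive atoms or the unfolding repeats itself. We close repetitions by back edges and apply Lemma~\ref{lem:search}. For type II, we show that transitivity cannot be followed with sequents of bounded size. For type III, we build frames from the available symbols.

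\subsection{Cut-free completeness}

\begin{lem}\label{lem:image}
In case (iii), with function symbol $f$, there is $K$ depending only on $\Phi$ such that, in every standard model, each nonempty unary inductive predicate contains the image of $f^K$.
\end{lem}

\begin{proof}
Let $d$ bound the number of occurrences of $f$ in a term of $\Phi$. Call a nullary predicate nonempty if it is true. We show by induction that a unary predicate that is nonempty at stage $k$ contains the image of $f^{kd}$ at that stage.

Consider a production whose ordinary assumptions are true and whose inductive assumptions have predicates that are nonempty at stage $k$. If all its variables are given a value in the image of $f^{kd}$, all assumptions hold at stage $k$. If the conclusion is $P(f^ix)$, the value $f^{(k+1)d-i}w$ yields $P(f^{(k+1)d}w)$ at stage $k+1$, for any $w$. This proves the induction step.

It also shows that the set of predicates that are nonempty at stage $k+1$ is determined by the corresponding set at stage $k$. So this increasing set is constant from stage $k_0$ on, where $k_0$ is the number of inductive predicates. Take $K=k_0d$.
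\end{proof}

\begin{prop}\label{prop:free}
In a language of type I, the hypothesis of Lemma~\ref{lem:search} holds with $\mathcal F=\emptyset$.
\end{prop}

\begin{proof}
Fix $\Gamma\vdash\Delta$ and an inductive atom $A\in\Gamma$. We build a derivation with distinguished nodes, called \emph{checkpoints}. A checkpoint carries a sequent $\Gamma,\Theta\vdash\Delta$, where $\Theta$ is a set of atoms, and a finite tree of \emph{tasks}. A \emph{closed} task is an inductive atom. An \emph{open} task is a set $S$ of atoms with a distinguished variable $v$. A task is \emph{settled} if $\Theta^\circ$ entails the atom, or $\exists v\bigwedge S$, respectively. At the root, $\Theta$ is empty and the only task is the closed task $A$.

\emph{Expansion.} To expand an inductive atom $A'$ of a task $T$, apply (Case) to $A'$, keeping all formulas and using new variables. In each premise, create the following children of $T$, which we say are \emph{attached} to $A'$.
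\begin{itemize}
\item For each variable $v$ of the production that occurs in an inductive assumption but not in the conclusion, create the open task consisting of all assumptions that contain $v$.
\item Make each remaining inductive assumption a closed task.
\item For each of these closed tasks of the form $P(u)$, create an open task $\{P(v)\}$ with a new variable $v$, called its \emph{copy}. Add $P(v)$ to the antecedent by (Subst) with $v:=u$.
\end{itemize}
The resulting nodes are the next checkpoints. In case (i) no open task arises. In the other cases each assumption has at most one variable. So, at the checkpoint that creates an open task, its variable occurs in no formula outside that task. It follows that $\Theta^\circ$ entails $A'$ once all tasks attached to $A'$ are settled.

\emph{Construction.} A task $T'$ \emph{repeats} a proper ancestor $T$ in two situations. Either both are closed and their atoms are equal modulo the equations of $\Theta$, or both are open and $S'=S[v:=v']$. At each checkpoint we take the first of the following actions that applies.

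If the root task is settled, the checkpoint is an open leaf.

If some $T'$ repeats $T$, we return by a back edge to the checkpoint that created $T$. For closed tasks, rewrite the atom of $T'$ to that of $T$ by (${=}$\,L), and apply (Weak). For open tasks, apply (Weak) and then (Subst) with $v:=v'$. In both situations, each inductive atom of $T$ at the target is reached by a trace from an atom of $T'$. Every inductive atom of the target that does not contain a renamed variable is reached by a trace from itself.

Otherwise, descend in the tree of tasks from its root. At an unsettled task, choose an inductive atom that $\Theta^\circ$ does not entail. If it has not yet been expanded for this task, expand it. If it has, continue with an unsettled task attached to it, choosing an open one if possible.

\emph{Finiteness.} Suppose there is an infinite branch of checkpoints. Its tree of tasks is infinite and finitely branching, so it has an infinite chain $T_0,T_1,\dots$. The descent passes through each $T_k$ at arbitrarily late checkpoints. Hence no $T_k$ is ever settled, while the copy of any closed unary $T_k$ with $k\ge1$ is eventually settled. Moreover, no $T_k$ ever repeats an earlier one.

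There are only finitely many nullary atoms, and only finitely many open tasks up to renaming. So, after discarding an initial segment, all $T_k$ are closed tasks $P_k(u_k)$ with copies. This is impossible in case (i). In case (ii), $u_{k+1}$ is a constant of $\Phi$, or a variable $y$ such that the equation $u_k=y$ is on the branch. So there are finitely many $u_k$ modulo the equations, and a repetition occurs.

In case (iii), the branch contains an equation $u_k=f^{i_k}y_k$, and $u_{k+1}$ is $f^{j_k}y_k$. Define integers $h_k$ by $h_{k+1}=h_k+j_k-i_k$, with any initial value. If $k\le l$ and $h\ge\max(h_k,\dots,h_l)$, then induction on $l-k$ shows that the equations imply
\begin{equation}\label{eq:height}
f^{h-h_k}u_k=f^{h-h_l}u_l.
\end{equation}
Suppose the $h_k$ are unbounded above or below. Take an interval of indices on which they vary by at least $K$, and let the maximum on it be attained at $m$. By \eqref{eq:height}, the equations put $u_m$ in the image of $f^K$. Since the copy of $T_m$ is eventually settled, so is $T_m$ by Lemma~\ref{lem:image}. This is a contradiction. So the $h_k$ are bounded. Let $h$ be the greatest value that occurs infinitely often. By \eqref{eq:height}, all sufficiently late $u_k$ with $h_k=h$ are equal modulo the equations, and again a repetition occurs. Thus the derivation is finite by K\"onig's lemma.

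\emph{Global trace condition.} By Lemma~\ref{lem:label}, it suffices to refute a labelling of an infinite path from the root. When the path is at a checkpoint with a task $T$, let $\nu(T)$ be the greatest label of an inductive atom of $T$ at the latest visit to the checkpoint that created $T$. Since that visit, the path has used only back edges to higher checkpoints, and these leave the atoms of $T$ unchanged. So the current labels of these atoms are at most $\nu(T)$.

We show by induction along the path that $\nu(T')<\nu(T)$ whenever $T'$ is a child of $T$. An expansion gives the atoms of the new tasks smaller labels than the expanded atom had. A back edge for a repetition of $T$ by $T'$ changes $\nu$ only for the tasks created at its target, and these have no children there. The new value of $\nu(T)$ is at most the old value of $\nu(T')$, which is less than the old value of $\nu(T)$. The other values do not increase. This completes the induction.

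Now take the lowest checkpoint that the path visits infinitely often. From some time on, it is entered only by back edges. At each such visit, $\nu$ decreases for one of the finitely many tasks created there and increases for none. This is impossible for ordinals.
\end{proof}

\subsection{A counterexample with one binary predicate}\label{sec:binary}

\begin{prop}\label{prop:binary}
Let $P$ have the productions $\ \Rightarrow P(x,x)\ $ and $\ P(x,z),P(z,y)\Rightarrow P(x,y)$. Then $P(x,y)\vdash x=y$ has a $0$-proof but no cut-free proof.
\end{prop}

\begin{proof}
Lemma~\ref{lem:ind} with $F_P(x,y):=(x=y)$ gives a $0$-proof. Assume there is a cut-free proof. Its terms are variables, its antecedents consist of $P$-atoms and equations, and its consequents consist of equations. Let $m$ exceed the number of formulas in each antecedent.

We construct an infinite path with assignments into an infinite set. At each node, the pairs of values of the $P$-atoms form an undirected graph, whose edges we weight by powers of two. There are also two elements $a\neq b$. We maintain three conditions:
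\begin{itemize}
\item the equations of the antecedent are true;
\item the two sides of each equation of the consequent have the values $a$ and $b$;
\item every path from $a$ to $b$ has weight at least $2^m$.
\end{itemize}
At the root, $x$ and $y$ have the values $a$ and $b$, and the single edge has weight $2^m$. The conditions exclude axioms. The rules (Weak), (Subst) and (${=}$\,L) can only delete edges.

At (Case), let the principal formula give an edge $\{c,d\}$ of weight $2^k$. If $k>0$, take the premise for transitivity. Give the middle variable a new value $c'$, and give both $\{c,c'\}$ and $\{c',d\}$ the weight $2^{k-1}$. No distance decreases.

If $k=0$, take the other premise and identify $c$ with $d$. When edges merge, keep the least weight. A simple path from $a$ to $b$ in the new graph comes from a walk in the old graph with at most one additional edge, which has weight $1$. So its weight is at least $2^m-1$, and in particular $a$ and $b$ stay distinct. It has fewer than $m$ edges, so by \eqref{eq:binary} its weight is at least $2^m$.

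The weights label the path, contrary to Lemma~\ref{lem:label}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:lang}]
(1) follows from Proposition~\ref{prop:free} and Lemma~\ref{lem:search}.

(2) Consider a structure for the finitely many constants and ordinary predicates of $\Phi$. As these predicates have arity at most $1$, tuples with the same quantifier-free type are related by an automorphism. So each stage is a union of such types. The number of types has a bound that does not depend on the structure. Hence $\Phi$ is bounded, and Lemma~\ref{lem:bounded} applies. The counterexample is Proposition~\ref{prop:binary}. If $P$ has arity greater than $2$, append the same additional variables to every $P$-atom. They play no role in the argument.

(3) By Proposition~\ref{prop:frame}, it suffices to find $\Phi$ with a frame. Let $B=\{a_1,a_2,\dots\}$, and identify the root $m$ of a forest with $a_m$. Let $s$ send $a_m$ to $a_{m+1}$, and each node of $F^-$ to its parent. Some inductive symbol $P$ has positive arity. We give productions to $P$ only. Unless specified below, ordinary predicates are empty and functions have the constant value $a_1$. To use a symbol with fewer arguments than its arity, we repeat the last argument. Non-inductive symbols used in this way are interpreted so as to ignore the extra arguments.

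Suppose first that some ordinary $R$ has arity at least $2$. Take the productions $R(x,x)\Rightarrow P(x)$ and $R(x,y),P(x)\Rightarrow P(y)$. Let $R(x,y)$ hold if $y=sx$ or $x=y=a_1$. Then $P$ defines $B$, and $P(a_m)$ has rank $m$. Let the level be the rank, and put $E(z,y):=R(z,y)$ and $C_P(x,y):=R(y,x)\land\lnot P(y)$.

Otherwise there is a function symbol $f$ of positive arity, since the language has neither type I nor type II. We interpret $f$ so that the term $f(x,\dots,x)$ denotes $sx$, and put $E(z,y):=(sz=y)$. Since (iii) fails, one of the following four cases applies.
\begin{itemize}
\item There is another function symbol $g$, possibly a constant. Take $\ \Rightarrow P(g(x,\dots,x))$.
\item The symbol $f$ has arity at least $2$. Let $f(x,y)$ be $sx$ if $x=y$, and $a_1$ otherwise. Take $\ \Rightarrow P(f(sx,x))$.
\item There is a unary ordinary predicate $Q$. Let it hold of $a_1$ only, and take $Q(x)\Rightarrow P(x)$.
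\item Some inductive symbol has arity at least $2$, and we choose it as $P$.
\end{itemize}
In the first three cases add $P(x)\Rightarrow P(sx)$. Again $P$ defines $B$ and $P(a_m)$ has rank $m$. Let the level be the rank, and put $C_P(x,y):=(sy=x\land\lnot P(y))$.

In the fourth case take $\ \Rightarrow P(x,x)$ and $P(x,y)\Rightarrow P(x,sy)$. The true atoms are the $P(x,s^kx)$, of rank $k+1$. Give $P(a_1,a_m)$ the level $m$, and all other true atoms the level $0$. Let $o$ have the value $a_1$, and put $C_P(x,x',y):=(x=o\land sy=x'\land\lnot P(o,y))$.

In every case, (F1)--(F4) follow from these descriptions of the true atoms and their ranks.
\end{proof}

The same frames cover the most familiar definitions without additional symbols. The first of the four cases, with $g=0$, is the natural number predicate over $0$ and $s$. The predicates of \cite{OBT} have the productions
\begin{align*}
&\Rightarrow\Add_1(0,y,y), & \Add_1(x,y,z)&\Rightarrow\Add_1(sx,y,sz),\\
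&\Rightarrow\Add_2(0,y,y), & \Add_2(x,sy,z)&\Rightarrow\Add_2(sx,y,z).
\end{align*}
With $0$ interpreted as $a_1$, their true atoms are the $\Add_i(a_m,y,s^{m-1}y)$, of rank $m$. Taking the rank as the level, the formulas $E(z,y):=(sz=y)$ and $C_{\Add_i}(x,x',x'',y):=(sy=x\land\lnot\Add_1(y,0,y))$ give a frame. Hence, in the language of \cite{OBT} itself, $(n+1)$-proofs prove more than $n$-proofs for every $n$.

\section{Conclusion}

We have shown that, when further non-inductive symbols are available, the cuts of \CLKID\ can be bounded in depth exactly for bounded inductive definition sets. For these sets depth $1$ suffices. For all others the hierarchy is strict at every level, and no computable bound exists. We have also determined the languages in which cut-elimination holds for all definitions.

Two questions remain open. The first is whether the hierarchy is strict for \emph{every} unbounded set when only its own symbols may be used; we have proved this only for the particular sets of Section~\ref{sec:class}. The second is to characterize the individual bounded sets that admit cut-elimination. Propositions~\ref{prop:one} and~\ref{prop:binary} show that not all of them do.

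\end{document}
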